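\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{Exact phase diagrams of spin-2 Floquet spinor Bose-Einstein condensates\\ with rotation-invariant tunable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulation of the quadratic Zeeman energy has been proposed as a way to tune a spin-2 condensate and to favor its cyclic phase. We show that no modulation along a single axis can make an unmagnetized polar antiferromagnet cyclic. Alternating the same modulation with spin rotations over sixteen axes removes this obstruction. The effective interaction is then rotation invariant, and its couplings are explicit combinations of Bessel functions. We obtain the mean-field phase diagram without a variational ansatz and find a cyclic ground state for the couplings of $^{87}$Rb and $^{23}$Na. We also give three fixed single-atom operations that produce every sign and ratio of the two spin-dependent couplings, for any species in which they are not both zero. For a pure spin-spin interaction, the best possible sign reversal has strength exactly $2/7$. Finally, we solve the single-axis problem with positive couplings at weak driving. A tilted phase with broken axisymmetry replaces the direct cyclic-to-polar transition found in earlier variational work.
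\end{abstract}

\maketitle

\section{Introduction}

Spinor Bose-Einstein condensates (BECs) combine superfluidity with magnetic order~\cite{KU}. For spin 2, the spin-spin coupling $c_1$ and the singlet-pair coupling $c_2$ select a ferromagnetic, a polar (nematic) or a cyclic ground state~\cite{Mermin,CYH,UK}. The cyclic phase has no spin-1 counterpart. Its order parameter has the symmetry of a tetrahedron, and when the tetrahedron is free to rotate its vortices are non-Abelian~\cite{vortices}. Cyclic spinors can be prepared~\cite{Xiao}, but they are ground states only if $c_1$ and $c_2$ are both positive. Sodium is predicted to be polar~\cite{CYH}. Measurements on $^{87}$Rb also favor the polar phase, although $c_2$ is so small that its sign lies within the error bars~\cite{Widera}.

Periodic driving offers a way to change these couplings. Fujimoto and Uchino showed that a rapidly modulated quadratic Zeeman energy renormalizes spin exchange in a spin-1 BEC~\cite{FU}. Pan, Li, Zheng and Zhang extended the scheme to spin 2~\cite{Pan}. They derived the Bessel factors of all spin-flip processes and drew phase diagrams by comparing trial states. They found that the drive opens a cyclic region when $c_2$ is already positive. For $c_1>0>c_2$, the case indicated for sodium and rubidium, it had no effect on their diagram. Their effective interaction also loses spin-rotation symmetry.

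Our methods come from Hamiltonian engineering with global pulses~\cite{MVL,CYL,SS}. There the attainable interactions form the convex hull of a group orbit. This implies, abstractly, that some neighborhood of the fully averaged interaction is accessible~\cite{MVL,BPT}. Icosahedral pulse sequences are known in that setting~\cite{icosa}. A different way to change spinor scattering lengths while keeping rotation symmetry is to renormalize the hyperfine coupling with microwave pulses, as proposed for spin-1 atoms~\cite{microwave}. To our knowledge, the explicit spin-2 couplings, protocols and sharp limits below have not been obtained before.

In this work, we combine the modulation of Ref.~\cite{Pan} with spin rotations. The drive then changes $c_1$ and $c_2$ themselves and generates no anisotropic interaction. Every gas with $c_1>0\ge c_2$ can be made cyclic, with the full cyclic order-parameter manifold, and can also be made ferromagnetic. More generally, we reach every direction in the $(c_1,c_2)$ plane from every other one. For a bare $c_2=0$ we determine exactly which couplings are attainable in one half of that plane. We also return to the single-axis drive and find a ground state that is missing from its variational phase diagram.

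Section~\ref{model} defines the drives and derives the effective couplings. Section~\ref{states} describes the possible states and two inequalities that hold for all spinors. Section~\ref{diagrams} gives the phase diagrams, and Sec.~\ref{conclusion} concludes. The Appendix contains the multipole weights and the weak-drive expansion. As in Ref.~\cite{Pan}, we work at leading order in the high-frequency expansion and treat ground states in mean-field theory. ``Exact'' always refers to this model.

\section{Spin-2 Floquet spinor condensates with several driving axes}
\label{model}

In the frame rotating at the Larmor frequency, the gas has the Hamiltonian
\begin{align}
\hat H={}&\int d\mathbf r\,\hat\psi^\dagger\Big[-\frac{\hbar^2\nabla^2}{2M}+q(t)F_z^2+\bm\Omega(t)\cdot\mathbf F\Big]\hat\psi\notag\\
&+\frac12\int d\mathbf r:\!\Big[c_0(\hat\psi^\dagger\hat\psi)^2+c_1(\hat\psi^\dagger\mathbf F\hat\psi)^2+c_2(\hat\psi^TA\hat\psi)^\dagger(\hat\psi^TA\hat\psi)\Big]\!:.
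\end{align}
Here $\mathbf F$ are the spin-2 matrices and $A_{mm'}=(-1)^m\delta_{m,-m'}$. The energy $q(t)$ is set by microwave dressing~\cite{Gerbier}, and $\bm\Omega(t)$ by a radio-frequency field. The model of Ref.~\cite{Pan} has $\bm\Omega=0$.

For a normalized spinor $\zeta=(\zeta_2,\dots,\zeta_{-2})^T$, with time reverse $\tilde\zeta=A\zeta^*$, we write
\begin{equation}
\mathbf f=\langle\mathbf F\rangle,\qquad \Theta=\zeta^TA\zeta,\qquad u=\langle F_z^2\rangle,\qquad
W(\zeta)=\tfrac12\big(c_0+c_1|\mathbf f|^2+c_2|\Theta|^2\big).
\end{equation}
A two-boson contact operator is determined by its expectation values in the states $\zeta\otimes\zeta$. The identities for $W$ in this section are therefore identities for the second-quantized interaction.

Let $U(t)$ be the periodic single-atom propagator of the fast part of the control, and set $\hat\psi=U(t)\hat\phi$. The kinetic energy is unchanged. At high frequency the interaction is replaced by its time average~\cite{GD},
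\begin{equation}
W_{\rm eff}(\zeta)=\overline{W\big(U(t)\zeta\big)}.
\label{average}
\end{equation}
A single-axis drive has $U=e^{-i\theta(t)F_z^2}$, and we define $g_k=\overline{\cos k\theta}$. For $q=q_0+Q\cos\omega t$,
\begin{equation}
\theta=\mathcal Q\sin\omega t,\qquad \mathcal Q=Q/\hbar\omega,\qquad g_k=J_0(k\mathcal Q),
\end{equation}
and Eq.~(\ref{average}) is the interaction of Ref.~\cite{Pan}.

\subsection{The sixteen-axis drive}

Let $\mathbf n_1,\dots,\mathbf n_{16}$ be the six fivefold and ten threefold axes of an icosahedron, with the fivefold axis $\mathbf n_1$ along $z$. Give each fivefold axis the weight $p_j=5/84$ and each threefold axis the weight $p_j=9/140$. Choose spin rotations $R_j$ with $R_j^\dagger F_zR_j=\mathbf n_j\cdot\mathbf F$ and $R_1=R_{17}=1$.

A cycle of length $T$ consists of sixteen segments of lengths $p_jT$. Each segment contains one full period of the modulation, always with the same $\mathcal Q$. It ends with a short radio-frequency pulse $R_{j+1}R_j^\dagger$. In segment $j$ we then have $U=e^{-i\theta F_z^2}R_j$. Since $W$ is rotation invariant,
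\begin{equation}
W_{\rm eff}(\zeta)=\sum_jp_j\,\overline{W\big(e^{-i\theta(\mathbf n_j\cdot\mathbf F)^2}\zeta\big)}.
\label{sixteen}
\end{equation}

This sum equals the average over all axes, by a classical cubature rule~\cite{McLaren} that we now verify. Two atoms have total spin at most 4. The summand is therefore an even function of $\mathbf n$ containing spherical harmonics of degree $L\le8$. In this range, the only nonconstant icosahedral invariant has $L=6$. It suffices to cancel the Legendre polynomial $P_6(n_z)$. Its mean is $11/25$ on the fivefold axes and $-11/45$ on the threefold axes, and
\[
\tfrac5{14}\cdot\tfrac{11}{25}-\tfrac9{14}\cdot\tfrac{11}{45}=0 .
\]

Thus $W_{\rm eff}$ has the same form as $W$, with new constants $c_0',c_1',c_2'$. A static quadratic Zeeman energy common to all segments averages to a constant. An extra offset $q_0/p_1$ in the first segment gives the effective term $q_0F_z^2$.

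\subsection{Effective couplings}

We compute the rotational average $\int dR\,W(UR\zeta)$ for an arbitrary unitary $U$, because Sec.~\ref{all} needs the general case. For a $5\times5$ matrix $G$, let $G^{(k)}$ be its multipole component of rank $k$, and let $\|G\|^2={\rm tr}\,G^\dagger G$. Define
\begin{equation}
w_k=\frac1{30}\sum_{i=x,y,z}\big\|(U^\dagger F_iU)^{(k)}\big\|^2,\qquad
v_k=\frac15\big\|S^{(k)}\big\|^2,\qquad S=AU^TAU .
\label{weights}
\end{equation}
The matrices $U^\dagger F_iU$ are traceless with squared norm 10, so $w_1+\dots+w_4=1$. The matrix $S$ is unitary and $AS$ is symmetric, so $S$ has only even ranks and $v_0+v_2+v_4=1$.

We have $f_i(U\zeta)=\langle\zeta|U^\dagger F_iU|\zeta\rangle$ and $\Theta(U\zeta)=\langle\tilde\zeta|S|\zeta\rangle$. Schur orthogonality gives
\begin{align}
\int dR\,|\mathbf f(UR\zeta)|^2&=\sum_kw_kI_k,& I_k&=\frac{30}{2k+1}\big\|(|\zeta\rangle\langle\zeta|)^{(k)}\big\|^2,\notag\\
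\int dR\,|\Theta(UR\zeta)|^2&=\sum_kv_kB_k,& B_k&=\frac{5}{2k+1}\langle\zeta\zeta|\mathcal P_k|\zeta\zeta\rangle,
\end{align}
where $\mathcal P_k$ projects a pair onto total spin $k$. Each $I_k$ and $B_k$ is rotation invariant, so it is a combination of $1$, $|\mathbf f|^2$ and $|\Theta|^2$. The coefficients follow from its values on $|2\rangle$, $|1\rangle$ and $|0\rangle$, for which $(|\mathbf f|^2,|\Theta|^2)=(4,0)$, $(1,0)$ and $(0,1)$. The Clebsch-Gordan coefficients give
\[
\begin{array}{c|cccc|ccc}
&I_1&I_2&I_3&I_4&B_0&B_2&B_4\\\hline
|2\rangle&4&12/7&3/7&1/21&0&0&5/9\\
|1\rangle&1&3/7&12/7&16/21&0&3/7&20/63\\
|0\rangle&0&12/7&0&12/7&1&2/7&2/7
\end{array}
\]
It follows that $c_0'+c_1'+c_2'/3=c_0+c_1+c_2/3$ and
\begin{align}
c_1'&=\Big(w_1+\frac37w_2-\frac37w_3-\frac5{21}w_4\Big)c_1+\Big(-\frac17v_2+\frac5{63}v_4\Big)c_2,\notag\\
c_2'&=\Big(\frac{12}7w_2-\frac{15}7w_3+\frac57w_4\Big)c_1+\Big(v_0-\frac27v_2+\frac1{21}v_4\Big)c_2 .
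\label{general}
\end{align}

The weights of $U=e^{-i\theta F_z^2}$ are listed in Eq.~(\ref{twistweights}). Inserting them, we obtain the couplings of the sixteen-axis drive for any waveform:
\begin{align}
315\,c_1'&=(143+132g_2+48g_4-8g_6)\,c_1-4(2+3g_2-2g_6-3g_8)\,c_2,\notag\\
105\,c_2'&=4(1+3g_2+6g_4-10g_6)\,c_1+(29+12g_2+40g_6+24g_8)\,c_2 .
\label{main}
\end{align}
Without driving, all $g_k=1$ and the bare values are recovered. The essential feature is that $c_1$ contributes to $c_2'$. For a weak sinusoidal drive this contribution is $+\frac{12}5\mathcal Q^2c_1$, so a large positive $c_1$ can overcome a small negative $c_2$.

\section{Possible states}
\label{states}

From now on the density is absorbed into the couplings. We denote by $e$ the energy per atom, $q_0u+W_{\rm eff}$, without the constant $c_0/2$ (or $c_0'/2$ for an isotropic drive).

Every normalized spinor obeys
\begin{equation}
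\tfrac14(u-2)^2\le|\Theta|^2+\tfrac14|\mathbf f|^2\le1 .
\label{ineq}
\end{equation}
The lower bound follows from the identity
\begin{equation}
12|\Theta|^2+3|\mathbf f|^2=3\langle F_z^2-2\rangle^2+|\langle F_+F_z+F_zF_+\rangle|^2+|\langle F_+^2\rangle|^2,
\end{equation}
which is verified by expanding both sides in components. For the upper bound, choose the phase of $\zeta$ so that $\Theta\ge0$, and write $\zeta=a+ib$ with $\tilde a=a$ and $\tilde b=b$. Then $\Theta=|a|^2-|b|^2$, and $|\mathbf n\cdot\mathbf f|\le4|a||b|=2\sqrt{1-\Theta^2}$ for every unit vector $\mathbf n$.

\subsection{Polar and ferromagnetic phases}

Polar states with $|\Theta|=1$ have $\mathbf f=0$. In the notation of Ref.~\cite{Pan}, they include $\mathbf P_0=|0\rangle$ and $\mathbf P_2=(|2\rangle+|{-2}\rangle)/\sqrt2$. Ferromagnetic states with $|\mathbf f|=2$ have $\Theta=0$. At $q_0=0$, an isotropic gas is polar if $c_2'<\min(0,4c_1')$. It is ferromagnetic if $c_1'<0$ and $c_2'>4c_1'$~\cite{CYH}.

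\subsection{Cyclic phase}

If $c_1',c_2'>0$, the ground states at $q_0=0$ are the spinors with $\mathbf f=0$ and $\Theta=0$. Up to a phase, these are exactly the rotations of~\cite{Mermin,KU}
\begin{equation}
\zeta_C=\tfrac12(1,0,i\sqrt2,0,1)^T .
\end{equation}
The twofold axes of this tetrahedron are $x$, $y$ and $z$. We also need its known deformation in a field~\cite{SU},
\begin{equation}
\mathbf D(u)=\Big(\sqrt{u/8},\,0,\,i\sqrt{1-u/4},\,0,\,\sqrt{u/8}\Big)^T,\qquad \mathbf f=0,\quad\Theta=\frac{u-2}2 .
\end{equation}
This family joins $\mathbf P_0$ to $\mathbf P_2$ through $\zeta_C$ and saturates the lower bound in Eq.~(\ref{ineq}). Reference~\cite{Pan} calls it $\mathbf P_4$ and counts it as polar.

\subsection{Broken-axisymmetry phase}

An anisotropic interaction selects an orientation of the tetrahedron. With the field along its $[100]$ axis, the spinor is $\zeta_C$. With the field along $[111]$ or $[110]$, it is respectively
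\begin{equation}
\mathbf C_1=\tfrac1{\sqrt3}(1,0,0,\sqrt2,0)^T,\qquad
\mathbf T=\tfrac14(\sqrt3,2,-\sqrt2,2,\sqrt3)^T,
\end{equation}
up to a phase, a rotation about $z$, and reversal of $z$. We call $\mathbf T$ the tilted state. It occupies all five components, and we will see that $q_0\neq0$ gives it a transverse magnetization. It is not among the trial states of Ref.~\cite{Pan}.

\section{Ground-state phase diagrams}
\label{diagrams}

\subsection{Single-axis drive}

We take $c_1>0$ and a uniform spinor with $f_z=0$. This is the setting of Figs.~1 and 2 of Ref.~\cite{Pan}.

(i) \emph{If $c_2<0$, every ground state is polar, for every waveform and every $q_0$.}

Equations~(\ref{average}) and (\ref{ineq}) give $e\ge\min(0,4q_0)+c_2/2$. The states $\mathbf P_0$ and $\mathbf P_2$ are eigenvectors of $F_z^2$, so the drive changes only their overall phase, and one of them attains the bound. Any other minimizer must also have $|\Theta|=1$ throughout the cycle.

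(ii) \emph{Let $c_2>0$, let the drive be sinusoidal, and put $\epsilon=\mathcal Q+|q_0|/c_2$. As $\epsilon\to0$ at fixed couplings, the minimum over all spinors with $f_z=0$ is}
\begin{equation}
e=2q_0+\min\Big\{0,\ \frac K4-\frac{3q_0^2}{8c_1},\ K\Big\}+O(\epsilon^3),\qquad K=4c_2\mathcal Q^2-\frac{2q_0^2}{c_2}.
\label{weak}
\end{equation}
\emph{The three entries belong to $\mathbf C_1$, $\mathbf T$ and $\mathbf P_4$, in this order.}

The proof is in the Appendix. For $\mathcal Q>0$, the middle entry is the smallest in the wedge
\begin{equation}
\frac{8c_1}{4c_1+3c_2}<\Big(\frac{q_0}{c_2\mathcal Q}\Big)^2<\frac{8c_1}{4c_1-c_2},
\label{wedge}
\end{equation}
where the upper limit is absent if $c_2\ge4c_1$. Along any ray inside the wedge, all ground states approach $\mathbf T$ up to symmetry. They have the transverse magnetization
\begin{equation}
|\mathbf f|=\frac{\sqrt3\,|q_0|}{2c_1}\,[1+o(1)] .
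\label{transverse}
\end{equation}
Broken axisymmetry is known in the static gas for $c_2\gtrsim4c_1$~\cite{KN}. For $c_2<4c_1$ it is produced here by the drive.

Figure~1 of Ref.~\cite{Pan} has $c_1=c_2/2$ and shows a direct transition from $\mathbf C_1$ to $\mathbf P_4$. At weak driving their energies cross at $|q_0|=\sqrt2\,c_2\mathcal Q$. This line lies inside the wedge, which becomes $2/\sqrt5<|q_0|/(c_2\mathcal Q)<2$. The direct transition is therefore preempted.

The correction also matters at finite driving. The spinor $(\sqrt{12},\sqrt7,-\sqrt2,\sqrt7,\sqrt{12})^T/\sqrt{40}$ has $f_z=0$, $u=11/4$ and
\begin{equation}
\overline{|\mathbf f|^2}=\frac{105-63g_2-84g_4+84g_6}{200},\qquad
\overline{|\Theta|^2}=\frac{97-7g_2-84g_6+12g_8}{200}.
\end{equation}
Take $c_1=c_2/2$, $q_0=-0.2c_2$ and $\mathcal Q=0.15$, so that $(g_2,g_4,g_6,g_8)\simeq(0.9776,0.9120,0.8075,0.6711)$. This spinor has $e-2q_0\simeq-0.031c_2$. The state $\mathbf P_4$, which Ref.~\cite{Pan} assigns to this point, has the higher value
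\[
e-2q_0=\frac{c_2(1-g_8)}4-\frac{4q_0^2}{c_2(1+g_8)}\simeq-0.014c_2 .
\]

\subsection{Sixteen-axis drive}

\emph{Let $c_1>0\ge c_2$ and let the modulation be sinusoidal. For all $q_0$ and $\mathcal Q$, every ground state has $\mathbf f=0$, and the phase diagram is}
\begin{equation}
\begin{array}{lll}
\mathbf P_0:&\quad q_0>\max(c_2',0)/2,&\quad e=c_2'/2,\\[2pt]
\mathbf D(2-4q_0/c_2'):&\quad |q_0|<c_2'/2,&\quad e=2q_0-2q_0^2/c_2',\\[2pt]
\mathbf P_2:&\quad q_0<-\max(c_2',0)/2,&\quad e=4q_0+c_2'/2 .
\end{array}
\label{diagram}
\end{equation}
\emph{The middle region exists, and the ground state at $q_0=0$ is cyclic, precisely when}
\begin{equation}
\frac{|c_2|}{c_1}<\mathcal R(\mathcal Q)=\frac{4\,[1+3J_0(2\mathcal Q)+6J_0(4\mathcal Q)-10J_0(6\mathcal Q)]}{29+12J_0(2\mathcal Q)+40J_0(6\mathcal Q)+24J_0(8\mathcal Q)} .
\label{threshold}
\end{equation}

To prove this, note that Eq.~(\ref{main}) gives
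\begin{equation}
315(4c_1'-c_2')=(560+492g_2+120g_4+88g_6)\,c_1+(119+84g_2+88g_6+24g_8)\,|c_2| .
\end{equation}
This is positive because $J_0>-0.41$. Now write
\begin{equation}
e=q_0u+\frac{4c_1'-c_2'}8|\mathbf f|^2+\frac{c_2'}2\Big(|\Theta|^2+\frac14|\mathbf f|^2\Big).
\end{equation}
If $c_2'\le0$, the upper bound in Eq.~(\ref{ineq}) gives $e\ge q_0u+c_2'/2$. The minimum over $0\le u\le4$ is attained by $\mathbf P_0$ or $\mathbf P_2$. If $c_2'>0$, the lower bound gives $e\ge q_0u+c_2'(u-2)^2/8$, with equality for $\mathbf D(u)$. Minimizing over $u$ gives Eq.~(\ref{diagram}). In both cases equality requires $\mathbf f=0$.

Equation~(\ref{threshold}) is the condition $c_2'>0$, provided its denominator is positive. This follows from $J_0>-0.41$, together with $g_2>0$ for $\mathcal Q\le1.2$ and $g_6,g_8>-0.25$ for $\mathcal Q>1.2$. The proof is complete.

Spin domains cannot lower the energy in a periodic box when $c_0'+\min(c_2',0)>0$. In that case both lower bounds, written per unit volume and including $c_0'$, are convex in the local densities $\phi^\dagger\phi$ and $\phi^\dagger F_z^2\phi$. Jensen's inequality then reduces the problem to uniform states.

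The diagram has the following consequences.

(i) A moderate drive suffices for the alkali atoms. Equation~(\ref{threshold}) gives $\mathcal R\simeq0.060$, $0.115$, $0.199$, $0.326$ and $1.59$ at $\mathcal Q=0.15$, $0.2$, $0.25$, $0.3$ and $0.5$. For $^{87}$Rb, the measured central value is $c_2/c_1\approx-0.1$~\cite{Widera,KU}, and the cyclic phase begins at $\mathcal Q\approx0.19$. For $^{23}$Na, the scattering lengths in Ref.~\cite{CYH} give $c_2/c_1\approx-0.22$, and it begins at $\mathcal Q\approx0.26$. At $\mathcal Q=0.5$,
\begin{equation}
c_1'\simeq0.815c_1-0.076c_2,\qquad c_2'\simeq0.276c_1+0.174c_2 .
\end{equation}
Rubidium is then well inside the cyclic phase, whichever sign its bare $c_2$ has.

(ii) Another waveform works for every ratio $|c_2|/c_1$. Let short pulses of $q$ hold $\theta$ at $\pm\pi/6$. Then $(g_2,g_4,g_6,g_8)=(\frac12,-\frac12,-1,-\frac12)$, and
\begin{equation}
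c_1'=\frac{193c_1-28c_2}{315},\qquad c_2'=\frac{38c_1-17c_2}{105}.
\end{equation}
Both are positive for all $c_1>0\ge c_2$.

(iii) At $q_0=0$, all orientations of the tetrahedron are degenerate. The ground-state manifold is therefore the one that supports non-Abelian vortices. A single-axis drive pins the tetrahedron even when $c_2>0$, as Eq.~(\ref{orientation}) shows.

\subsection{Ferromagnetism and arbitrary couplings}
\label{all}

Short sequences of the same two controls implement any single-atom unitary, up to a phase, because $\mathbf F$ and $F_z^2$ generate $\mathfrak{su}(5)$~\cite{MJD}. We treat these sequences as instantaneous. To realize Eq.~(\ref{general}) for a given $U$, one holds the frame at $UR$ for finitely many rotations $R$. For example, take nine equally spaced values of each azimuthal Euler angle. For the cosine of the polar angle, take the five Gauss-Legendre nodes, with holding times proportional to their weights. This rule cancels all Wigner functions with $1\le L\le8$. Dividing the cycle among several unitaries gives any convex combination of their couplings.

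Let $E$ be the plane spanned by $\mathbf P_2$ and $\mathbf P_0$. Let $X_\varphi$ multiply $E$ by $e^{i\varphi}$, and let $Z_\varphi$ be the real rotation by $\varphi$ in the basis $(\mathbf P_2,\mathbf P_0)$. Both act as the identity on $E^\perp$. We define
\begin{equation}
X=X_{\pi/2},\qquad Y={\rm diag}(-i,1,1,1,-i),\qquad Z=Z_{\varphi_0},\qquad\cos\varphi_0=-\tfrac14 .
\end{equation}
With the weights in the Appendix, the corresponding vectors $315\,(c_1',c_2')$ are
\begin{align}
\mathbf c_X&=(-69c_1+24c_2,\ 72c_1+27c_2),\notag\\
\mathbf c_Y&=(187c_1-40c_2,\ 24c_1-69c_2),\label{gates}\\
\mathbf c_Z&=(-135c_1,\ -675c_1+315c_2).\notag
\end{align}

(i) \emph{For every bare $(c_1,c_2)\neq(0,0)$, every nonzero target pair of couplings is realized, up to a positive factor, by a cycle that uses at most two of $X$, $Y$ and $Z$.}

The planar cross products of the three vectors are
\begin{align}
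\mathbf c_Z\times\mathbf c_Y&=45\,(2733c_1^2-1702c_1c_2+280c_2^2),\notag\\
\mathbf c_Y\times\mathbf c_X&=144\,(105c_1^2-22c_1c_2+4c_2^2),\\
\mathbf c_X\times\mathbf c_Z&=135\,(417c_1^2-254c_1c_2+56c_2^2).\notag
\end{align}
All three forms are positive definite, since $851^2<2733\cdot280$, $11^2<105\cdot4$ and $127^2<417\cdot56$. The origin is thus strictly inside the triangle with vertices $\mathbf c_Z,\mathbf c_Y,\mathbf c_X$. Every ray from the origin meets an edge of this triangle, which proves the claim.

One species can therefore be placed in any phase, or on any phase boundary, of the zero-field spin-2 diagram. For example, $X$ alone makes every gas with $c_1>0\ge c_2$ ferromagnetic, because $c_1'<0$ and $315(c_2'-4c_1')=348c_1-69c_2>0$.

(ii) \emph{Let $c_2=0\neq c_1$. Consider all spatially uniform, periodic single-atom spin controls whose averaged interaction is rotation invariant. The attainable points $(x,y)=(c_1'/c_1,\,c_2'/c_1)$ with $y\le0$ form exactly the triangle with vertices}
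\begin{equation}
(1,0),\qquad\Big(-\frac37,-\frac{15}7\Big),\qquad\Big(-\frac27,0\Big).
\label{triangle}
\end{equation}
\emph{In particular, a pure reversal $c_1'=-\lambda c_1$, $c_2'=0$ with $\lambda>0$ is possible if and only if $\lambda\le2/7$.}

An invariant $W_{\rm eff}$ equals its own rotational average. It therefore obeys Eq.~(\ref{general}) with time-averaged weights. Hence $(x,y)$ is a convex combination of
\[
(1,0),\qquad\big(\tfrac37,\tfrac{12}7\big),\qquad\big(-\tfrac37,-\tfrac{15}7\big),\qquad\big(-\tfrac5{21},\tfrac57\big).
\]
All four points satisfy $3x-2y\le3$ and $15x-y\ge-30/7$. Together with $y\le0$, these inequalities define the triangle~(\ref{triangle}). Conversely, its vertices are attained by $U=1$, by $Z$ (which has $w_3=1$) and by $X_{\varphi_0}$ (which has $w_3=\frac14$ and $w_4=\frac34$). Convex combinations fill the rest.

\section{Conclusions}
\label{conclusion}

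Adding spin rotations to a modulated quadratic Zeeman energy gives a spin-2 Floquet BEC with rotation-invariant, tunable interactions. The sixteen-axis drive has the couplings~(\ref{main}) and the phase diagram~(\ref{diagram}). It makes a polar antiferromagnet cyclic, which no single-axis waveform can do at zero magnetization. Three fixed operations reach every sign and ratio of the couplings, and $2/7$ is the optimal reversal factor of the spin-spin interaction. The single-axis drive itself supports a tilted phase between its cyclic and polar phases.

Several questions remain open. For $c_2>0$ we solved the single-axis problem only at weak driving and for uniform spinors, and we did not treat it for $c_1<0$. We did not find the exact attainable region for $y>0$ or for a bare $c_2\neq0$. The sequences of Sec.~\ref{all} are long and have not been optimized. An experimental design must also account for Floquet heating, pulse errors and inelastic loss from the $F=2$ manifold, all of which lie outside the averaged model.

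\section{Appendix}

\subsection{Multipole weights}

Consider first
\[
U={\rm diag}\big(e^{-i(a+b)},e^{-ib},1,e^{-ib},e^{-i(a+b)}\big).
\]
It leaves $F_z$ fixed, and $U^\dagger F_+U$ has the superdiagonal $(2e^{ia},\sqrt6e^{ib},\sqrt6e^{-ib},2e^{-ia})$. The normalized superdiagonals of ranks 1 to 4 are
\[
\frac{(2,\sqrt6,\sqrt6,2)}{\sqrt{20}},\quad\frac{(\sqrt6,1,-1,-\sqrt6)}{\sqrt{14}},\quad
\frac{(\sqrt6,-2,-2,\sqrt6)}{\sqrt{20}},\quad\frac{(1,-\sqrt6,\sqrt6,-1)}{\sqrt{14}}.
\]
The $x$ and $y$ terms of Eq.~(\ref{weights}) add up to $\|(U^\dagger F_+U)^{(k)}\|^2$, so
\begin{align}
w_1&=\tfrac13+\tfrac2{75}(2\cos a+3\cos b)^2,& w_2&=\tfrac2{35}(2\sin a+\sin b)^2,\notag\\
w_3&=\tfrac4{25}(\cos a-\cos b)^2,& w_4&=\tfrac4{105}(\sin a-3\sin b)^2 .
\end{align}
Here $S=U^2={\rm diag}(s_2,s_1,1,s_1,s_2)$. We project it on the diagonals $(1,1,1,1,1)/\sqrt5$, $(2,-1,-2,-1,2)/\sqrt{14}$ and $(1,-4,6,-4,1)/\sqrt{70}$ to get
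\begin{equation}
v_0=\tfrac1{25}|2s_2+2s_1+1|^2,\qquad v_2=\tfrac2{35}|2s_2-s_1-1|^2,\qquad v_4=\tfrac2{175}|s_2-4s_1+3|^2 .
\end{equation}

The quadratic Zeeman drive has $(a,b)=(3\theta,\theta)$. Its time-averaged weights are
\begin{align}
w_1&=\tfrac1{75}(38+21g_2+12g_4+4g_6),& v_0&=\tfrac1{25}(9+4g_2+8g_6+4g_8),\notag\\
w_2&=\tfrac1{35}(5+3g_2-4g_4-4g_6),& v_2&=\tfrac4{35}(3+g_2-2g_6-2g_8),\notag\\
w_3&=\tfrac2{25}(2-g_2-2g_4+g_6),& v_4&=\tfrac4{175}(13-12g_2-4g_6+3g_8),\notag\\
w_4&=\tfrac2{105}(10-15g_2+6g_4-g_6).
\label{twistweights}
\end{align}
The operation $Y$ has $(a,b)=(\pi/2,0)$. This gives $w=(\frac{43}{75},\frac8{35},\frac4{25},\frac4{105})$ and $v=(\frac1{25},\frac{32}{35},\frac8{175})$.

The plane $E$ corresponds to the harmonics $x^2-y^2$ and $3z^2-r^2$. The rotation that permutes $x,y,z$ cyclically acts on $E$ as a real rotation, so it commutes with $X_\varphi$ and $Z_\varphi$. For these operations, therefore, $w_k=\|(U^\dagger F_zU)^{(k)}\|^2/10$. With $|t\rangle=(|2\rangle-|{-2}\rangle)/\sqrt2$,
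\[
F_z=|1\rangle\langle1|-|{-1}\rangle\langle-1|+2\big(|\mathbf P_2\rangle\langle t|+|t\rangle\langle\mathbf P_2|\big).
\]
In both cases $U^\dagger F_zU$ has the diagonal $(2\kappa,1,0,-1,-2\kappa)$, where $\kappa=\cos\varphi$. The diagonal contributes $(1+4\kappa)^2/25$ to $w_1$ and $4(1-\kappa)^2/25$ to $w_3$. The remaining weight, $4(1-\kappa^2)/5$, is off the diagonal.

For $X_\varphi$ the off-diagonal entries have $|\Delta m|=4$, so they have rank 4. Also, $S=X_\varphi^2$ has cubic symmetry and hence no part of rank 2. Thus $v_0=|3+2e^{2i\varphi}|^2/25$ and $v_4=1-v_0$. For $\kappa=0$ we get $w=(\frac1{25},0,\frac4{25},\frac45)$ and $v=(\frac1{25},0,\frac{24}{25})$. For $\kappa=-\frac14$ we get $w=(0,0,\frac14,\frac34)$.

The operation $Z_\varphi$ commutes with time reversal. Hence $S=1$, and $U^\dagger F_zU$ has only odd ranks. Its off-diagonal entries have $|\Delta m|=2$, so they have rank 3. For $\kappa=-\frac14$ we get $w_3=v_0=1$. Equation~(\ref{general}) now gives Eq.~(\ref{gates}).

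\subsection{Weak single-axis drive}

The vectors $\zeta_C$, $\tilde\zeta_C$ and $F_i\zeta_C/\sqrt2$ form an orthonormal basis. For a normalized $\zeta=\zeta_C+\eta$,
\begin{equation}
\Theta=2\langle\tilde\zeta_C|\eta\rangle+O(\eta^2),\qquad f_i=2\,{\rm Re}\langle F_i\zeta_C|\eta\rangle+O(\eta^2).
\label{normal}
\end{equation}
So the five real quantities $(\mathbf f,\Theta)$ are coordinates transverse to the cyclic manifold, and they take all sufficiently small values. They vanish only on that manifold. By compactness, the distance of any spinor from it is $O(|\mathbf f|+|\Theta|)$.

We first show that every minimizer is nearly cyclic. Let $W_s=W-c_0/2\ge0$. The state $\mathbf C_1$ has $e=2q_0$, so a minimizer satisfies $\overline{W_s}\le|q_0||u-2|$. Choose a time at which $W_s\le\overline{W_s}$. The drive conserves $u$, and Eq.~(\ref{ineq}) gives $|u-2|=O(\sqrt{W_s})$ at that time. Hence $W_s=O(q_0^2)$ at that time. Since $|\theta|\le\mathcal Q$, the minimizer is within $O(\epsilon)$ of a cyclic state.

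Rotate this cyclic state to $\zeta_C$, and let $\mathbf n$ be the field direction after the rotation. Direct multiplication gives
\[
(F_z^2-2)\zeta_C=2\tilde\zeta_C,\qquad (F_x^2-F_y^2)\zeta_C=2\sqrt3\,i\,\tilde\zeta_C,\qquad (F_xF_y+F_yF_x)\zeta_C=\sqrt3F_z\zeta_C .
\]
The cyclic permutations of the last relation hold by tetrahedral symmetry. Therefore
\begin{gather}
[(\mathbf n\cdot\mathbf F)^2-2]\zeta_C=\alpha\,\tilde\zeta_C+\mathbf h\cdot\mathbf F\zeta_C,\notag\\
\alpha=2\big(n_z^2+e^{2\pi i/3}n_x^2+e^{-2\pi i/3}n_y^2\big),\qquad\mathbf h=\sqrt3\,(n_yn_z,\,n_zn_x,\,n_xn_y).
\end{gather}
By Eq.~(\ref{normal}), $u-2={\rm Re}(\alpha^*\Theta)+\mathbf h\cdot\mathbf f+O(\epsilon^2)$. To first order, and up to an overall phase, the drive sends $\Theta$ to $\Theta-2i\theta\alpha$. It leaves $\mathbf f$ unchanged at this order because $\mathbf h$ is real. With $\overline\theta=0$ and $\overline{\theta^2}=\mathcal Q^2/2$, we find, uniformly in $\mathbf n$,
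\begin{equation}
e-2q_0=q_0\big[{\rm Re}(\alpha^*\Theta)+\mathbf h\cdot\mathbf f\big]+\frac{c_1}2|\mathbf f|^2+\frac{c_2}2|\Theta|^2+c_2\mathcal Q^2|\alpha|^2+O(\epsilon^3).
\label{expansion}
\end{equation}

The constraint is now $\mathbf n\cdot\mathbf f=0$. The quadratic part is minimal at $\Theta=-q_0\alpha/c_2$ and $\mathbf f=-q_0\mathbf h_\perp/c_1$, where $\mathbf h_\perp$ is the part of $\mathbf h$ normal to $\mathbf n$. These values are attainable. Define
\[
s=3(n_x^2n_y^2+n_y^2n_z^2+n_z^2n_x^2),\qquad r=27n_x^2n_y^2n_z^2 .
\]
Then $|\alpha|^2=4(1-s)$ and $|\mathbf h_\perp|^2=s-r$, so the minimum at fixed $\mathbf n$ is
\begin{equation}
e-2q_0=K(1-s)-\frac{q_0^2}{2c_1}(s-r)+O(\epsilon^3).
\label{orientation}
\end{equation}

Applied to $n_x^2,n_y^2,n_z^2$, the arithmetic-geometric mean inequality gives $0\le r\le s$, and Schur's inequality gives $r\ge4s-3$. So $(s,r)$ lies in the triangle with vertices $(1,1)$, $(\frac34,0)$ and $(0,0)$. These vertices are attained exactly by the axes of type $[111]$, $[110]$ and $[100]$. The leading term of Eq.~(\ref{orientation}) is affine in $(s,r)$, so its minimum is at a vertex. This proves Eq.~(\ref{weak}).

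On a ray inside the wedge~(\ref{wedge}), the vertex $(\frac34,0)$ lies below the other two by an amount of order $\epsilon^2$. Every minimizer therefore has $\mathbf n$ tending to an axis of type $[110]$, where $|\mathbf h_\perp|=\sqrt3/2$. Equation~(\ref{expansion}) also forces $\mathbf f=-q_0\mathbf h_\perp/c_1+O(\epsilon^{3/2})$. This proves Eq.~(\ref{transverse}).

\end{document}
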